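\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\gs}{\mathfrak{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bz}{\boldsymbol{z}}

\begin{document}

\title[Triple correlations by M\"obius inversion]
{Triple Correlations of a Divisor Sum Related to Primes, by M\"obius Inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Goldston and
Y{\i}ld{\i}r{\i}m on the correlations of order at most three of the truncated
divisor sum $\lambda_R(n)$. One Dirichlet convolution produces the singular
series in every case, and the constant $\frac34$ in the third moment comes from
the hyperbola method and M\"obius inversion. Neither complex analysis nor the
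prime number theorem is needed. The same framework gives their mixed
correlations, and their $\Omega_\pm$-theorem for primes in short intervals under
the Generalized Riemann Hypothesis, the latter in a longer range.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the divisor sum
\begin{equation}\label{lam}
\lambda_R(n)=\sum_{q\le R}\frac{\mu^2(q)}{\phi(q)}\sum_{d\mid(q,n)}d\mu(d)
\qquad(n\ge1),
\end{equation}
extended by zero to $n\le0$. It is an approximation to the von Mangoldt function
$\Lambda(n)$ which originates in Selberg's sieve, and which Heath-Brown \cite{HB}
applied to additive problems. Let $\bj=(j_1,\dots,j_r)$ have distinct integer
entries, and let $\ba=(a_1,\dots,a_r)$ have positive integer entries with sum
$k$. Put
\[
\mathcal S_k(N,\bj,\ba)=\sum_{n=1}^N\prod_{i=1}^r\lambda_R(n+j_i)^{a_i},
\qquad
\gs(\bj)=\prod_p\Bigl(1-\frac1p\Bigr)^{-r}\Bigl(1-\frac{\nu_p(\bj)}p\Bigr),
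\]
where $\nu_p(\bj)$ counts the classes modulo $p$ that contain some $j_i$. Our
main purpose is to give a simple proof of the following result of Goldston and
Y{\i}ld{\i}r{\i}m \cite[Theorem 1]{GY2}.

\begin{theorem}\label{T1}
Let $1\le k\le3$ and fix $\epsilon>0$. Uniformly for
$\max_i|j_i|\le N^{1-\epsilon}$ and $R\gg N^\epsilon$,
\[
\mathcal S_k(N,\bj,\ba)=\bigl(\mathcal C_k(\ba)\gs(\bj)+o(1)\bigr)
N(\log R)^{k-r}+O(R^k),
\]
where $\mathcal C_3(3)=\frac34$, and $\mathcal C_k(\ba)=1$ in every other case.
The term $o(1)$ is $O((\log\log N)^c/\log N)$ for an absolute constant $c$.
\end{theorem}

The proof in \cite{GY2} treats the patterns $\ba$ separately and sums over
pairwise coprime variables one at a time. It rests on five lemmas on
multiplicative functions, two of which use Perron's formula and estimates for
$\zeta(s)$ to the left of the line $\Re s=1$. (For distinct shifts it also gives
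finer error terms than the theorem asks for; we do not pursue these.) For the
related sum $\sum_{d\mid n,\,d\le R}\mu(d)\log(R/d)$, the same authors
\cite{GY3} obtained the correlations of all orders by multiple contour
integration. Green \cite[\S9]{Gr} has compared triple products of Ramanujan
series with their truncations when the shifts are distinct.

Our proof occupies \S\S2--4. The main term is a sum of a multiplicative function
of $k$ variables. We write this function as $g*b$, where $g$ is absolutely
summable with sum $\gs(\bj)$, and $b$ depends only on $\ba$ and involves no
coprimality conditions. The sum of $b$ is then $1$ or a harmonic sum, unless
$\ba=(3)$. In that case it is the sum in Lemma \ref{L2}, which we evaluate
using no property of $\mu$ beyond its boundedness and the inversion formula.

The tools are classical. The convolution method appears in one variable in
\cite[\S3]{GY2}, following Hildebrand; for several variables see T\'oth
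\cite{To}. The Dirichlet series of $b$ is part of the quotient of zeta-functions
in \cite[(4.2)]{GY3}. The relation between means of Ramanujan sums and the
singular series can be found in \cite[Lemma 3]{MS} and \cite{CGM}, and Lemma
\ref{L1} is familiar from elementary proofs of the prime number theorem. The
contribution here is the way these are combined, and the proof of Lemma \ref{L2}.

The other two theorems of \cite{GY2} follow in the same framework. When $r\ge2$
and $a_r=1$, let $\tilde{\mathcal S}_k$ be the sum $\mathcal S_k$ with
$\lambda_R(n+j_r)$ replaced by $\Lambda(n+j_r)$. Write
\[
E(x;q,a)=\psi(x;q,a)-[(a,q)=1]\frac{x}{\phi(q)},
\]
and suppose that $0<\vartheta\le1$ is such that, for all $\epsilon,\mathcal A>0$,
\begin{equation}\label{BV}
\sum_{q\le x^{\vartheta-\epsilon}}\ \max_{(a,q)=1}|E(x;q,a)|
\ll\frac{x}{\log^{\mathcal A}x}.
\end{equation}
The Bombieri--Vinogradov theorem \cite[Chapter 28]{D} allows $\vartheta=\frac12$.

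\begin{theorem}\label{T2}
Let $2\le k\le3$, $r\ge2$ and $a_r=1$, and assume \eqref{BV}. Uniformly for
$N^\epsilon\ll R\ll N^{\vartheta/(k-1)-\epsilon}$ and
$\max_i|j_i|\ll N^{1-\epsilon}$,
\[
\tilde{\mathcal S}_k(N,\bj,\ba)=\bigl(\gs(\bj)+o(1)\bigr)N(\log R)^{k-r}.
\]
\end{theorem}

\begin{theorem}\label{T3}
Assume the Generalized Riemann Hypothesis, and fix $\epsilon,\eta>0$. If $N$ is
large and $\log^6N\ll h=N^\alpha\ll N^{1/5-\epsilon}$, then for each choice of
sign there is an integer $n\in(N,2N]$ with
\[
\pm\bigl(\psi(n+h)-\psi(n)-h\bigr)>
\Bigl(\frac{\sqrt{1-5\alpha}}2-\eta\Bigr)(h\log N)^{1/2}.
\]
\end{theorem}

In \cite{GY2} the ranges are $\max_i|j_i|\ll N^{1/(k-1)-\epsilon}$ and
$\log^{14}N\ll h\ll N^{1/7-\epsilon}$ respectively. For Theorem \ref{T3} we keep
the positivity argument of \cite[\S\S10--12]{GY2}, but delete the small moduli
from \eqref{lam}. The averages of singular series used there, including the
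estimate of Montgomery and Soundararajan \cite{MS}, are then not needed.

\bigskip

\textit{Notation.} The integer $N$ is large, $p$ denotes a prime, $R\ge2$, and
$L=\log R$. The bracket $[\,\cdot\,]$ is $1$ or $0$ according as the enclosed
statement is true or false, and $\omega(n)$ is the number of primes dividing $n$.
The mean of a periodic function $f$ on $\mathbb Z$ is $\M(f)$. We put
$H(x)=\sum_{n\le x}1/n$, so that $H(x)=0$ for $x<1$. For
$\bd=(d_1,\dots,d_k)\in\mathbb N^k$ we write $D=d_1\cdots d_k$.

\section{Lemmas}

We shall use Mertens' estimate $\sum_{p\le x}1/p=\log\log x+O(1)$ and the Euler
summation formula
\begin{equation}\label{euler}
\sum_{n\le x}\frac{\log^vn}{n}=\frac{\log^{v+1}x}{v+1}+\gamma_v+O(x^{-1/2})
\qquad(x\ge1,\ v=0,1,2),
\end{equation}
where the $\gamma_v$ are constants. In particular
\begin{equation}\label{harm}
H(R/d)=L+O(\log2d)\qquad(d\ge1),
\end{equation}
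which is true also for $d>R$, since then $L<\log d$. M\"obius inversion will be
used in the form
\begin{equation}\label{mob}
\sum_{y\le R}\frac{\mu(y)}y\sum_{u\ge1}\frac1u\,f\Bigl(\frac R{uy}\Bigr)=f(R),
\end{equation}
valid for any $f$ vanishing on $(0,1)$, as one sees on grouping the terms by the
value of $uy$.

\begin{lemma}\label{L1}
Suppose that $W(x)=c_3\log^3x+c_2\log^2x+c_1\log x+O(K)$ for $x\ge1$, where
$c_1,c_2,c_3\ll K$. Then
\[
\sum_{y\le R}\frac{\mu(y)}yW\Bigl(\frac Ry\Bigr)=3c_3L^2+O(KL).
\]
\end{lemma}

\begin{lemma}\label{L2}
Uniformly for $\bd\in\mathbb N^3$,
\[
\sum_{\substack{d_1u_2u_3y\le R\\ d_2u_1u_3y\le R\\ d_3u_1u_2y\le R}}
\frac{\mu(y)}{u_1u_2u_3y}=\frac34L^2+O(L\log^32D),
\]
where $u_1,u_2,u_3,y$ run over the positive integers.
\end{lemma}

The last lemma needs some definitions. For $n\in\mathbb Z$ let
\[
\rho_q(n)=\frac{\mu^2(q)}{\phi(q)}\sum_{d\mid q,\ d\mid n}d\mu(d)
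=\mu^2(q)\prod_{p\mid q}\rho_p(n),\qquad
\rho_p(n)=\begin{cases}-1,&p\mid n,\\ 1/(p-1),&p\nmid n.\end{cases}
\]
Thus $\lambda_R(n)=\sum_{q\le R}\rho_q(n)$ for $n\ge1$. Given integers
$m_1,\dots,m_k$, with $k\le3$, define
\[
B(\bq)=\M\bigl(\rho_{q_1}(n+m_1)\cdots\rho_{q_k}(n+m_k)\bigr)
\qquad(\bq\in\mathbb N^k).
\]
A multiplicative function $f$ on $\mathbb N^k$ is determined by its local series
\[
f_p(\bz)=\sum_{e_1,\dots,e_k\ge0}f(p^{e_1},\dots,p^{e_k})z_1^{e_1}\cdots z_k^{e_k},
\]
and Dirichlet convolution in all the variables multiplies local series. By the
Chinese remainder theorem $B$ is multiplicative, with
\begin{equation}\label{Bp}
B_p(\bz)=\M\Bigl(\prod_{i=1}^k\bigl(1+z_i\rho_p(n+m_i)\bigr)\Bigr)
=1+\sum_{|I|\ge2}\beta_p(I)z_I.
\end{equation}
Here $I\subset\{1,\dots,k\}$, $z_I=\prod_{i\in I}z_i$, and $\beta_p(I)$ is the
mean of $\prod_{i\in I}\rho_p(n+m_i)$. There are no linear terms because
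$\M(\rho_p)=0$. Thus $B(\bq)=0$ if some prime divides exactly one of the $q_i$.

Suppose that the $m_i$ with $i\in I$ occupy $\nu$ classes modulo $p$. The product
defining $\beta_p(I)$ is $O(p^{-|I|})$ unless $n$ lies in one of the $\nu$ classes
$-m_i$. On these it is $O(p^{1-\nu})$, and it equals $(-1)^{|I|}$ if $\nu=1$.
Hence, for $|I|\ge2$,
\begin{equation}\label{beta}
\beta_p(I)=\begin{cases}(-1)^{|I|}/p+O(p^{-2}),&\nu=1,\\
O(p^{-\nu}),&\nu\ge2.\end{cases}
\end{equation}

Now let $m_1,\dots,m_k$ be the $j_i$ in order, with $j_i$ repeated $a_i$ times.
By symmetry we may exclude $\ba=(1,2)$. Define the multiplicative function $b$ by
\begin{equation}\label{bp}
b_p(\bz)=\begin{cases}
1,&r=k,\\[2pt]
(1-z_1z_2/p)^{-1},&\ba=(2)\text{ or }(2,1),\\[4pt]
\dfrac{1-z_1z_2z_3/p}{(1-z_2z_3/p)(1-z_1z_3/p)(1-z_1z_2/p)},&\ba=(3).
\end{cases}
\end{equation}

\begin{lemma}\label{L3}
If $\max_i|j_i|\le N$, then $B=g*b$, where
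\[
\sum_{\bd}g(\bd)=\gs(\bj),\qquad
\sum_{\bd}|g(\bd)|\log^32D\ll(\log\log N)^c,
\]
and $c$ is an absolute constant.
\end{lemma}

\section{Proofs of the lemmas}

\begin{proof}[Proof of Lemma \ref{L1}]
For $v=0,1,2$ put $H_v(x)=\sum_{u\le x}u^{-1}\log^v(x/u)$. By \eqref{euler},
$H_v(x)$ differs by $O(1)$ from a polynomial in $\log x$ with leading term
$(\log x)^{v+1}/(v+1)$. Therefore
\[
W=3c_3H_2+c'H_1+c''H_0+O(K),\qquad c',c''\ll K.
\]
By \eqref{mob}, the sum in the lemma is $3c_3L^2+c'L+c''+O(KH(R))$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L2}]
For $i\in\{1,2,3\}$ let $i',i''$ be the other two indices. The sum in the lemma is
$\sum_{y\le R}\mu(y)y^{-1}V(R/y)$, where $V(x)$ is the sum of $1/(u_1u_2u_3)$
subject to the three conditions $u_{i'}u_{i''}\le x/d_i$. With
$U_i=d_i\sqrt{x/D}$ these conditions read
\[
u_1u_2\le U_1U_2,\qquad u_1u_3\le U_1U_3,\qquad u_2u_3\le U_2U_3.
\]
They all hold if $u_i\le U_i$ for every $i$. If $u_i>U_i$ for some $i$, then the
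two conditions containing $u_i$ force $u_{i'}<U_{i'}$ and $u_{i''}<U_{i''}$, and
so imply the third. Writing $f_i(t)=H(t/d_{i'})H(t/d_{i''})$, we obtain the
identity
\begin{equation}\label{hyp}
V(x)=\prod_iH(U_i)+\sum_i\sum_{u>U_i}\frac{f_i(x/u)}u
=\sum_i\sum_{u\ge1}\frac{f_i(x/u)}u+W(x),
\end{equation}
where
\[
W(x)=\prod_iH(U_i)-\sum_i\sum_{u\le U_i}\frac{f_i(x/u)}u.
\]
By \eqref{mob} and \eqref{harm}, the double sum on the right of \eqref{hyp}
contributes
\begin{equation}\label{three}
f_1(R)+f_2(R)+f_3(R)=3L^2+O(L\log^22D).
\end{equation}

It remains to treat $W$. Suppose first that $x\ge D^2$. Then
$x^{1/4}\le U_i\le x$, and for $u\le U_i$ we have
$x/(ud_{i'})\ge U_{i''}$ and $x/(ud_{i''})\ge U_{i'}$. So $H$ occurs in $W(x)$
only with arguments $t\in[x^{1/4},x]$. We replace each $H(t)$ by
$\log t+\gamma_0$, expand in powers of $\log u$, and sum over $u\le U_i$ by
\eqref{euler}. The total error is $O(x^{-1/8}\log^22x)=O(1)$. The main term is a
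fixed cubic polynomial in $\log x,\log d_1,\log d_2,\log d_3$, in which
$\log^3x$ has the coefficient
\[
\frac18-3\int_0^{1/2}(1-t)^2\,dt=-\frac34 .
\]
For $1\le x<D^2$, both this polynomial and $W(x)$ are trivially $O(\log^32D)$.
Hence Lemma \ref{L1} applies with $c_3=-\frac34$ and $K=\log^32D$, and $W$
contributes $-\frac94L^2+O(L\log^32D)$. Adding \eqref{three} proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L3}]
Let $g$ be the multiplicative function with $g_p=B_p/b_p$. Put
$\delta=1/\log\log N$, so that $\delta\le\frac1{12}$ for large $N$. For a power
series $f$, let $\|f\|$ be the sum of the absolute values of its terms at
$z_1=\dots=z_k=p^\delta$. This norm is submultiplicative. Let
$\Delta=\prod_{i<l}|j_i-j_l|$, and let $\ell_p=p^{-1}\sum(-1)^{|I|}z_I$, summed
over those $I$ with $|I|\ge2$ on which $m_i$ is constant. By \eqref{bp} and
\eqref{beta},
\[
\|\ell_p\|\ll p^{3\delta-1},\qquad
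\|b_p^{-1}-1+\ell_p\|\ll p^{6\delta-2},\qquad
\|B_p-1-\ell_p\|\ll\begin{cases}p^{3\delta-2},&p\nmid\Delta,\\
p^{3\delta-1},&p\mid\Delta.\end{cases}
\]
On multiplying, we find that $\|g_p-1\|$ is $O(p^{-3/2})$ for $p\nmid\Delta$, and
$O(p^{3\delta-1})$ for $p\mid\Delta$. Now $p^{3\delta-1}\le e^3/p$ for
$p\le\log N$, while $\Delta$ has $O(\log N)$ larger prime factors, each with
$p^{3\delta-1}\le e^3/\log N$. Therefore
\[
\sum_{\bd}|g(\bd)|D^\delta=\prod_p\|g_p\|
\le\exp\Bigl(O\Bigl(\sum_{p\le\log N}\frac1p\Bigr)\Bigr)\ll(\log\log N)^{O(1)}.
\]
As $\log^32D\ll\delta^{-3}D^\delta$, this gives the second assertion.

Since $1+\rho_p(n)=[p\nmid n](1-1/p)^{-1}$, at $\bz=(1,\dots,1)$ we have
\[
B_p=\Bigl(1-\frac1p\Bigr)^{-k}\Bigl(1-\frac{\nu_p(\bj)}p\Bigr),\qquad
b_p=\Bigl(1-\frac1p\Bigr)^{r-k}.
\]
Hence $\sum_{\bd}g(\bd)=\prod_pg_p(1,\dots,1)=\gs(\bj)$.
\end{proof}

\section{The pure correlations}

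We now prove Theorem \ref{T1}. For every integer $n$,
\[
\sum_{q\le R}\rho_q(n)=\sum_{d\mid n}w_d,\qquad
w_d=d\mu(d)\sum_{\substack{q\le R\\ d\mid q}}\frac{\mu^2(q)}{\phi(q)},
\]
and
\[
\sum_d|w_d|=\sum_{q\le R}\mu^2(q)\prod_{p\mid q}\Bigl(1+\frac2{p-1}\Bigr)
\le R\prod_p\Bigl(1+\frac2{p(p-1)}\Bigr)\ll R.
\]
The summand of $\mathcal S_k$ vanishes for $n\le N_0=\max(0,-j_1,\dots,-j_r)$.
For $n>N_0$ we expand each of its $k$ factors as a divisor sum. A system
$d_i\mid n+m_i$ $(1\le i\le k)$ defines a residue class or the empty set, so the
number of its solutions in $(N_0,N]$ is $N-N_0$ times their density, plus $O(1)$.
It follows that
\begin{equation}\label{red}
\mathcal S_k(N,\bj,\ba)=(N-N_0)\,\mathcal B(R)+O(R^k),\qquad
\mathcal B(R)=\sum_{q_1,\dots,q_k\le R}B(\bq).
\end{equation}

Since $B=g*b$, we have $\mathcal B(R)=\sum_{\bd}g(\bd)T(\bd)$, where $T(\bd)$ is
the sum of $b(\bq)$ subject to $d_iq_i\le R$ for all $i$. By \eqref{bp},
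\[
T(\bd)=\begin{cases}
[\max_id_i\le R],&r=k,\\
H(R/\max(d_1,d_2)),&\ba=(2),\\
[d_3\le R]\,H(R/\max(d_1,d_2)),&\ba=(2,1),\\
\text{the sum in Lemma \ref{L2}},&\ba=(3).
\end{cases}
\]
Using $[d>R]\le(\log d)/L$, \eqref{harm} and Lemma \ref{L2}, we get in every case
\begin{equation}\label{T}
T(\bd)=\mathcal C_k(\ba)L^{k-r}+O(L^{k-r-1}\log^32D).
\end{equation}
Lemma \ref{L3} now gives
\begin{equation}\label{main}
\mathcal B(R)=\mathcal C_k(\ba)\gs(\bj)L^{k-r}
+O\bigl(L^{k-r-1}(\log\log N)^c\bigr),
\end{equation}
and also $\gs(\bj)\ll(\log\log N)^c$. Since $N_0\le N^{1-\epsilon}$ and
$L\gg\log N$, Theorem \ref{T1} follows from \eqref{red} and \eqref{main}. \qed

\section{The mixed correlations}

Let $P=\prod_{p\le R}p$. The periodic substitute for $\Lambda$ is
\[
\Lambda^*(n)=\sum_{q\mid P}\rho_q(n)=[(n,P)=1]\frac P{\phi(P)},
\]
which satisfies
\begin{equation}\label{star}
\M\bigl([n\equiv a\ (\mathrm{mod}\ q)]\,\Lambda^*(n)\bigr)
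=\frac{[(a,q)=1]}{\phi(q)}\qquad(q\mid P).
\end{equation}
We also note that $|w_d|\le(P/\phi(P))^2\ll L^2$.

To prove Theorem \ref{T2}, expand the $k-1$ factors $\lambda_R$ in
$\tilde{\mathcal S}_k$. The conditions $d_i\mid n+m_i$ $(i<k)$, if compatible,
place $n+m_k$ in one class $a$ modulo $q=\mathrm{lcm}(d_1,\dots,d_{k-1})$. Here
$q\mid P$ and $q\le R^{k-1}$, and each $q$ arises at most $3^{\omega(q)}$ times.
Put $J=\max_i|j_i|$ and $E_q=\max_{(a,q)=1}|E(N;q,a)|$. The sum of
$\Lambda(n+m_k)$ over these $n\in(N_0,N]$ is
\[
[(a,q)=1]\frac N{\phi(q)}+O\bigl(E_q+(1+J/q)\log^2N\bigr).
\]
The trivial bound $E_q\ll Nq^{-1}\log N$, Cauchy's inequality and \eqref{BV} give
\[
\sum_{q\le R^{k-1}}\mu^2(q)3^{\omega(q)}E_q
\ll(N\log^{10}N)^{1/2}\Bigl(\sum_{q\le R^{k-1}}E_q\Bigr)^{1/2}
\ll N(\log N)^{5-\mathcal A/2}.
\]
The other errors total $O((R^{k-1}+J)\log^9N)$. So, by \eqref{star},
\[
\tilde{\mathcal S}_k(N,\bj,\ba)
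=N\sum_{q_1,\dots,q_{k-1}\le R}\ \sum_{q_k\mid P}B(\bq)+o(N).
\]
The condition $q_k\mid P$ may be dropped, as $B(\bq)=0$ when it fails. Since $b$
is supported on $q_k=1$, the multiple sum equals
$\sum_{\bd}g(\bd)T(d_1,\dots,d_{k-1},1)$. By \eqref{T} and Lemma \ref{L3} this is
$(\gs(\bj)+o(1))L^{k-r}$, which proves Theorem \ref{T2}. \qed

\section{Preliminaries for Theorem \ref{T3}}

We may suppose that $h$ is an integer and that $\epsilon<\frac15$. Fix $\kappa$
with $0<2\kappa<\min(\epsilon,\eta^2)$, and put
\[
Q=hN^\kappa,\qquad R=(N/h)^{1/4}N^{-\kappa},\qquad
\sigma^2=h\log\frac RQ=\Bigl(\frac{1-5\alpha}4-2\kappa\Bigr)h\log N.
\]
Then $\sigma\asymp(h\log N)^{1/2}$. Let $G(n)=\psi(n+h)-\psi(n)-h$, and
\[
F_q(n)=\sum_{m=1}^h\rho_q(n+m),\qquad F=\sum_{Q<q\le R}F_q,\qquad
G^*=\sum_{\substack{q\mid P\\ q>1}}F_q,
\]
so that $G^*(n)=\sum_{m=1}^h\Lambda^*(n+m)-h$. Writing $\langle\cdot\rangle$ for
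the average over $N<n\le2N$, we show in this section that
\begin{equation}\label{transfer}
\langle F^v\rangle=\M(F^v)+o(\sigma^v),\qquad
\langle F^vG\rangle=\M(F^vG^*)+o(\sigma^{v+1})\qquad(v=0,1,2).
\end{equation}

Let $A_d(n)$ count the multiples of $d$ in $(n,n+h]$, and put $\theta_d=A_d-h/d$.
Then $|\theta_d|\le1$ and $|\theta_d|\le A_d+h/d$. For squarefree $q>1$,
\begin{equation}\label{Fq}
F_q=\frac1{\phi(q)}\sum_{d\mid q}d\mu(d)\theta_d,
\end{equation}
because $\sum_{d\mid q}\mu(d)=0$. Hence $F=\sum_{d\le R}w_d'\theta_d$ with
$|w_d'|\le|w_d|$. So $F^v$ is a linear combination of functions $f=1$, $\theta_d$
or $\theta_d\theta_e$, and the absolute values of the coefficients have sum
$O(Z^v)$, where $Z=R\log^2N$. Such an $f$ has period $q=1$, $d$ or
$\mathrm{lcm}(d,e)$ respectively, where $q\mid P$ and $q\le R^2$. As
$\M(A_d)=h/d$ and $\M(A_dA_e)\le h^2/\mathrm{lcm}(d,e)$, we have
\[
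\sum_{a\bmod q}f(a)^2\le\sum_{a\bmod q}|f(a)|\le4h^2.
\]
In particular $\langle f\rangle=\M(f)+O(h^2/N)$.

Under the Generalized Riemann Hypothesis,
$\psi(x,\chi)=[\chi=\chi_0]x+O(x^{1/2}\log^2x)$ for every character to a modulus
$q\le x$; see \cite[Chapter 20]{D}. The non-reduced classes contribute only
$O(\log^2x)$ to $\psi(x)$, so orthogonality gives
$\sum_{a\bmod q}E(x;q,a)^2\ll x\log^4x$. By \eqref{star} and Cauchy's inequality,
for $1\le m\le h$,
\[
\langle f(n)\Lambda(n+m)\rangle=\M\bigl(f(n)\Lambda^*(n+m)\bigr)
+O(hN^{-1/2}\log^2N).
\]
Summing over $m$ and subtracting $h\langle f\rangle$, we obtain
\[
\langle fG\rangle=\M(fG^*)+O(h^2N^{-1/2}\log^2N).
\]
Thus the errors in \eqref{transfer} are $O(Z^vh^2/N)$ and
$O(Z^vh^2N^{-1/2}\log^2N)$. For $v=2$ these are $o(1)$ and
$O(h^{3/2}N^{-2\kappa}\log^6N)$, which suffices. Since $Z>\sigma$, the cases
$v=0,1$ follow.

\section{The moments, and the proof of Theorem \ref{T3}}

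We claim that
\begin{equation}\label{moments}
\M(F)=\M(G^*)=0,\qquad \M(F^2)=\M(FG^*)\sim\sigma^2,\qquad
\M(F^2G^*)=o(\sigma^3).
\end{equation}
The mean of $F_{q_1}\cdots F_{q_k}$ is the sum of $B(\bq)$ over
$1\le m_1,\dots,m_k\le h$. We shall bound such sums by Rankin's method, using
\eqref{Bp} and \eqref{beta}. Put $\tau=\kappa/3$ and $s=1-\tau$, so that
$s>\frac9{10}$ and $Q^{-s}\le h^{-1}N^{-2\tau}$. We call a prime
\emph{exceptional} if it divides a nonzero difference $m_i-m_l$. A bounded factor
at each exceptional prime costs $h^{o(1)}$ in all.

The $F_q$ are pairwise orthogonal and $F_1=h$. Hence $\M(F)=\M(G^*)=0$, and
\[
\M(F^2)=\M(FG^*)=\sum_{m_1,m_2\le h}\ \sum_{Q<q\le R}B(q,q).
\]
By \eqref{main} with $\ba=(2)$, applied at $R$ and at $Q$, the terms $m_1=m_2$
give $(1+o(1))\sigma^2$. In the other terms we take absolute values and insert
$(q/Q)^s$. The Euler factors are $1+O(p^{s-2})$, or $O(1)$ at exceptional primes.
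So these terms give $O(h^{2+o(1)}Q^{-s})=o(h)$.

The third moment is the sum of $\M(F_{q_1}F_{q_2}F_{q_3})$ over divisors $q_i$ of
$P$ with $Q<q_1,q_2\le R$ and $q_3>1$. We split it at $q_3=Y$, where $Y=h^s$.

For $q_3\le Y$ we use norms, in the spirit of Montgomery and Vaughan \cite{MV}.
From \eqref{Fq} and $\M(\theta_d^2)\le\M(|\theta_d|)\le2h/d$ we have
\[
\max|F_q|\le\prod_{p\mid q}\frac{p+1}{p-1},\qquad
\M(F_q^2)^{1/2}\le\sqrt{2h}\,\prod_{p\mid q}\frac1{\sqrt p-1}.
\]
Apply the first bound to $F_{q_3}$, and Cauchy's inequality and the second bound
to $F_{q_1}F_{q_2}$. In a nonzero term, a prime not dividing $q_3$ divides both or
neither of $q_1,q_2$, and a prime dividing $q_3$ divides at least one of them.
Hence these terms contribute
\[
\ll h\prod_{p\le R}\Bigl(1+\frac1{(\sqrt p-1)^2}\Bigr)
\sum_{q_3\le Y}\frac{O(1)^{\omega(q_3)}}{\sqrt{q_3}}
\ll h^{1+s/2+o(1)}\log N=o(\sigma^3).
\]

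For $q_3>Y$, all three $q_i$ exceed $Y$. We sum $|B(\bq)|$ in three cases.

(i) The $m_i$ are all equal. The Euler factors are $1+4/p+O(p^{-2})$ for $p\le R$.
The contribution is $O(h\log^4N)$, which is $o(\sigma^3)$ because $h\gg\log^6N$.

(ii) Exactly two are equal. Insert $(q_i/Y)^s$, where $i$ is the remaining index.
The Euler factors are $1+1/p+O(p^{s-2})$, or $O(1)$ at exceptional primes. The
contribution is $O(h^{2-s^2+o(1)}\log N)=o(\sigma^3)$.

(iii) The $m_i$ are distinct. Insert $(q_1q_2q_3/(Q^2Y))^{s/2}$, and let
$t=(m_1-m_2,m_1-m_3)$. The Euler factors are $O(p^{1/2})$ for $p\mid t$, $O(1)$ at
the other exceptional primes, and $1+O(p^{s-2})$ elsewhere. Each $t$ arises from
$O(h^3/t^2)$ triples, so the contribution is
\[
\ll h^{3+o(1)}Q^{-s}Y^{-s/2}\sum_{t\ge1}t^{-3/2}
\ll h^{3/2+\tau+o(1)}N^{-2\tau}=o(\sigma^3).
\]

This proves \eqref{moments}. Combining it with \eqref{transfer}, we find that
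\[
\bigl\langle(F\pm\sigma)^2\bigr\rangle\sim2\sigma^2,\qquad
\bigl\langle(F\pm\sigma)^2\,(\pm G)\bigr\rangle\sim2\sigma^3 .
\]
The weight $(F\pm\sigma)^2$ is nonnegative, so for each sign there is an
$n\in(N,2N]$ with $\pm G(n)\ge(1-o(1))\sigma$. Finally,
\[
\sigma\ge\Bigl(\frac{\sqrt{1-5\alpha}}2-\sqrt{2\kappa}\Bigr)(h\log N)^{1/2}
\]
and $\sqrt{2\kappa}<\eta$, so Theorem \ref{T3} follows. \qed

\end{document}
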